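\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cKP}{\mathsf{cKP}}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rem}{\medskip\noindent{\bf Remark.}\quad}

\begin{document}

\begin{center}
{\Large\bf On Grassmannian Description of Intersections\\[3pt]
of Constrained KP Hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
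\end{center}

\begin{abstract}
This note extends the Grassmannian description of the constrained KP hierarchy from one constraint to any family of constraints. Up to a bounded number of Darboux-B\"acklund transformations, every intersection of constrained KP hierarchies is a single, explicitly given, constrained KP hierarchy. For two constraints the bound is explicit, and it is optimal up to an absolute constant when neither exponent divides the other. The set of all constraints satisfied by a fixed solution is also described.
\end{abstract}

\section{Introduction}

The aim of this note is to describe the solutions of the KP hierarchy which satisfy several constraints at once. One constraint is well understood. The solution attached to a point $W$ of the Grassmannian belongs to the constrained hierarchy $\cKP_{r,m}$ if and only if $\dim(W+\la^rW)/W\le m$. This is due to van de Leur \cite{vdL} for polynomial tau-functions and to Helminck and van de Leur \cite{HL} for the Segal-Wilson Grassmannian. Aratyn \cite{A} gave the version for the Sato Grassmannian in terms of kernels of ordinary differential operators.

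For two constraints $(r,m)$ and $(s,n)$ put
\begin{equation}\label{daN}
d=\gcd(r,s),\qquad
a=\Bigl\lfloor d\,\min\Bigl(\frac mr,\frac ns\Bigr)\Bigr\rfloor,\qquad
N=\frac{rs+rn+sm}{d}.
\end{equation}
It is elementary that $\cKP_{d,a}\subset\cKP_{r,m}\cap\cKP_{s,n}$. Our main result, Theorem \ref{main}, is a converse: \emph{every solution in $\cKP_{r,m}\cap\cKP_{s,n}$ is obtained from a solution in $\cKP_{d,a}$ by fewer than $2N$ elementary Darboux-B\"acklund transformations}. No genericity or convergence is assumed. If neither of $r,s$ divides the other, some solutions need at least $N/18$ transformations (Theorem \ref{sharp}). We also show that, for a fixed solution, the least $m$ for which it lies in $\cKP_{r,m}$ is, where finite, a linear function of $r$ plus an eventually periodic one (Theorem \ref{all}).

The case $m=n=0$, $d=1$ goes back to the work of Burchnall and Chaundy \cite{BC} on commuting differential operators with $P^s=Q^r$. Intersections of Krichever's rational reductions \cite{K} were mentioned in \cite{CFMP}, where one example was worked out. The closest general results are those of Casper, Horozov, Iliev and Yakimov \cite{CHIY}. They proved that the series $f$ with $\dim(W+fW)/W<\infty$ form a field, proved a Burchnall-Chaundy theorem for ratios of differential operators, and classified the commutative algebras of rank one. It follows from their work that a solution in $\cKP_{r,m}\cap\cKP_{s,n}$ lies in $\cKP_{d,m'}$ for some $m'$. The new points here are the value $a$, the uniform bound on the number of transformations in every rank, and the dependence of the least $m$ on $r$.

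\section{KP Hierarchy and the Sato Grassmannian}

We use the first order Lax operator $L=D+\sum_{i\ge1}u_iD^{-i}$, with flows $\partial L/\partial t_j=[(L^j)_+,L]$ and $x=t_1$. For integers $r\ge1$ and $m\ge0$, the hierarchy $\cKP_{r,m}$ consists of the solutions with
\begin{equation}\label{ckp}
L^r=(L^r)_++\sum_{i=1}^m\Phi_iD^{-1}\Psi_i ,
\end{equation}
where the $\Phi_i$ are eigenfunctions and the $\Psi_i$ are adjoint eigenfunctions. They may vanish, so that $\cKP_{r,m}\subset\cKP_{r,m+1}$.

Let $H=\IC((\la^{-1}))$. The order of a nonzero element of $H$ is the highest power of $\la$ which occurs in it. For a subspace $W\subset H$, let $\Sigma(W)$ be the set of orders of its nonzero elements. The Sato Grassmannian $\Gr$, with all its components, consists of the $W$ for which $\Sigma(W)$ is bounded below and contains all large integers. If $W'\subset W$ are both in $\Gr$, then $\dim W/W'=|\Sigma(W)\setminus\Sigma(W')|$ is finite. Each point of $\Gr$ gives a formal solution $L$, possibly singular at $t=0$ (see \cite{SW}).

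Put
\[
\dist(W,W')=\dim\,(W+W')/(W\cap W').
\]
Two subspaces are \emph{commensurable} if this number is finite. It is then the length of a shortest chain from $W$ to $W'$ in which each step is an inclusion of codimension one, in either direction. A subspace commensurable with a point of $\Gr$ is again in $\Gr$. A step down is an elementary Darboux-B\"acklund transformation $\Phi D\Phi^{-1}$ of the wave function, and a step up is an adjoint one $\Psi^{-1}D^{-1}\Psi$ \cite{HL2}.

\begin{definition}
For $W\in\Gr$ and $r\ge1$ let
\[
\delta_r(W)=\dim\,(W+\la^rW)/W=\dim\,W/(W\cap\la^{-r}W),
\]
and let $\Gr_{r,m}=\{W\in\Gr:\delta_r(W)\le m\}$. For $k\ge0$ let
\[
h_r(W;k)=\dim\,(W+\la^rW+\dots+\la^{kr}W)/W .
\]
\end{definition}

The criterion of \cite{vdL,HL,A} says that $\Gr_{r,m}$ is the set of points whose solutions satisfy \eqref{ckp}; in \cite{A} see Lemma 5.1 and the last remark of Section 7. We state and prove our results for the sets $\Gr_{r,m}$ and the function $\dist$. The facts just quoted serve only to translate them into statements about $L$.

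\begin{lemma}\label{elem}
Let $W\in\Gr$ have $\delta_r(W)<\infty$.
\begin{enumerate}
\item[(i)] $|\delta_r(W)-\delta_r(W')|\le\dist(W,W')$ for every $W'\in\Gr$.
\item[(ii)] $\delta_{kr}(W)\le h_r(W;k)\le k\delta_r(W)$ for $k\geq 1$, and $\bigcap_{i=0}^k\la^{-ir}W$ has codimension at most $k\delta_r(W)$ in $W$.
\item[(iii)] The $j\ge1$ with $\delta_j(W)<\infty$ are the positive multiples of one integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\la^r$. For (i) we may assume that $W$ has codimension one in $W'$. Then $W+gW$ has codimension $c\in\{0,1,2\}$ in $W'+gW'$, and $\delta_r(W')-\delta_r(W)=c-1$.

For (ii), adding $g^{i+1}W$ to a space which contains $g^iW$ adds at most $\delta_r(W)$ dimensions. Likewise, intersecting a subspace of $g^{-i}W$ with $g^{-i-1}W$ removes at most $\delta_r(W)$ dimensions.

For (iii), which is contained in \cite{CHIY}, note that $\delta_j(W)$ is finite exactly when $\la^jW$ is commensurable with $W$. The integers $j$ with the latter property form a subgroup of $\IZ$.
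\end{proof}

\section{Differential Operators and Their Kernels}

This section collects two standard tools in the form needed later. Let $F=\IC((x))$ and $\cD=F[D]$. By an \emph{oscillatory function} we mean an element of the field $H((x))$ of the form
\[
\chi=x^{-b}\Bigl(\sum_{j\le l}c_j(x)\la^j\Bigr)e^{x\la},\qquad c_j\in\IC[[x]],\quad b\in\IZ .
\]
Its order is $l$ if $c_l\ne0$. Its \emph{coefficients} are the elements of $H$ obtained by expanding $\chi$ in powers of $x$. An operator of order $k$ in $\cD$ raises the order of $\chi$ by exactly $k$.

For $W\in\Gr$, let $\cM(W)$ be the left $\cD$-module of oscillatory functions whose coefficients all lie in $W$. Clearly $\cM(\la^jW)=\la^j\cM(W)$.

\begin{lemma}\label{module}
Let $W\in\Gr$.
\begin{enumerate}
\item[(i)] $\cM(W)=\cD\psi$ for an oscillatory function $\psi$ whose coefficients span $W$.
\item[(ii)] If $W'\subset W$ has finite codimension $c$, then $\cM(W')=\cD P\psi$ for a monic $P\in\cD$ of order $c$. In particular $\dim_F\cM(W)/\cM(W')=c$. The map $U\mapsto\cM(U)$ is a lattice isomorphism from the subspaces between $W'$ and $W$ onto the submodules between $\cM(W')$ and $\cM(W)$.
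\end{enumerate}
Consequently, $\cM$ preserves finite sums and intersections of commensurable points.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma(W)=\{l,l+1,\dots\}$, so that $H=W\oplus\la^{l-1}\IC[[\la^{-1}]]$. Take $w_0\in W$ of order $l$. Choose $w_1,w_2,\ldots\in W$ successively so that, for each $i\ge1$, the coefficient of $x^i$ in $e^{-x\la}\sum_jw_jx^j$ has order less than $l$. Then $\psi=\sum_jw_jx^j$ is oscillatory of order $l$. The element $i!\,w_i=(D^i\psi)|_{x=0}$ has order $l+i$, so the $w_i$ span $W$.

A nonzero $\chi\in\cM(W)$ has order at least $l$, because its first nonzero coefficient lies in $W$ and has order at most $\ord\chi$. Subtracting $F$-multiples of the $D^i\psi$ therefore reduces $\chi$ to zero. This proves (i) in the special case.

Now assume (i) for some $W$, and let $W'\subset W$ have codimension $c$. A linear functional $\ell$ on $W$, applied to each coefficient, gives a function $\ell(\psi)\in F$. The map $\ell\mapsto\ell(\psi)$ is injective, and $\ell(Q\psi)=Q(\ell(\psi))$ for $Q\in\cD$. The functionals which vanish on $W'$ thus give a $c$-dimensional space of functions. The Wronskian formula provides a monic $P$ of order $c$ whose kernel in $F$ is this space. We have $Q\psi\in\cM(W')$ exactly when $Q$ annihilates $\Ker P$, that is, when $Q\in\cD P$. If $\ell$ vanishes on the coefficients of $P\psi$, then $\ell(\psi)\in\Ker P$, so $\ell$ vanishes on $W'$. Hence these coefficients span $W'$, and (i) holds for $W'$.

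The intermediate subspaces correspond to the subspaces of $\Ker P$, and the intermediate submodules to the monic right factors $P'$ of $P$. If $P=P''P'$, then $P'$ maps $\Ker P$ into $\Ker P''$, which has dimension at most $\ord P''$. So $\Ker P'$ is a subspace of $\Ker P$ of dimension $\ord P'$. Conversely, each subspace of $\Ker P$ is the kernel of a unique monic right factor. This gives (ii).

Finally, adding finitely many monomials to any point of $\Gr$ gives a point of the special kind treated first. So (i), and with it (ii), holds in general.
\end{proof}

Up to normalization, $\psi$ is the wave function of $W$ at $t_2=t_3=\dots=0$. The second tool is the differential resultant (see \cite{Ore} for the underlying Euclidean algorithm).

\begin{lemma}\label{sylv}
Let $T_1,T_2$ be monic differential operators of orders $\mu,\nu$ over a differential field $K$. Let $\rho$ be the order of their greatest common right divisor. Form the square matrix whose rows are the coefficients of the operators
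\[
D^jT_1\quad(0\le j<\nu),\qquad D^jT_2\quad(0\le j<\mu).
\]
This matrix has corank $\rho$. The operators $D^jT_1$ with $j<\nu-\rho$ and $D^jT_2$ with $j<\mu-\rho$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
The left ideals $I_i=K[D]T_i$ have codimensions $\mu$ and $\nu$, and $I_1+I_2$ has codimension $\rho$. So $I_1\cap I_2$ is generated by an operator of order $\mu+\nu-\rho$. The linear relations among those $D^jT_i$ which have order less than $M$ correspond to the elements of $I_1\cap I_2$ of order less than $M$. Take $M=\mu+\nu$ and $M=\mu+\nu-\rho$.
\end{proof}

\section{Operator Representation of Two Constraints}

In this section and the next, $d$, $a$ and $N$ are given by \eqref{daN}. We write $r=pd$ and $s=qd$. Thus $p,q$ are coprime, $a=\lfloor\min(m/p,n/q)\rfloor$ and $N=pn+qm+dpq$. We also put
\begin{equation}\label{edef}
e=(p-1)n+(q-1)m+2d(p-1)(q-1).
\end{equation}

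Let $U\in\Gr_{r,m}\cap\Gr_{s,n}$, and fix a generator $\psi$ of $\cM(U)$. By Lemma \ref{module} there are monic operators $A_1,A_2$ of orders $\delta_r(U),\delta_s(U)$ with
\[
\cM(U\cap\la^{-r}U)=\cD A_1\psi,\qquad \cM(U\cap\la^{-s}U)=\cD A_2\psi .
\]
It follows that
\begin{equation}\label{AB}
\la^rA_1\psi=B_1\psi,\qquad \la^sA_2\psi=B_2\psi
\end{equation}
for monic operators $B_1,B_2$ of orders $\delta_r(U)+r$ and $\delta_s(U)+s$. These are the ratio representations of $L^r$ and $L^s$ from \cite{K,HL}. Let $\alpha,\beta$ be indeterminates which commute with $D$.

\begin{definition}
The point $U$ is \emph{regular} if $B_1-\alpha A_1$ and $B_2-\beta A_2$ have no common right factor of positive order in $F(\alpha,\beta)[D]$.
\end{definition}

Another choice of $\psi$ conjugates these operators by an element of $F$, so the definition does not depend on it. Regularity can fail, and then the resultant of the two operators vanishes identically. The next lemma shows that regularity is restored by passing to a subspace of bounded codimension.

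\begin{lemma}\label{descent}
Every $W\in\Gr_{r,m}\cap\Gr_{s,n}$ contains a regular point $U\in\Gr_{r,m}\cap\Gr_{s,n}$ with $\dim W/U\le pn+qm$.
\end{lemma}

\begin{proof}
Put
\[
X=\bigcap_{i=0}^q\la^{-ir}W\;\cap\;\bigcap_{j=0}^p\la^{-js}W,\qquad
Y=\sum_{i=0}^q\la^{ir}X+\sum_{j=0}^p\la^{js}X .
\]
Then $X\subset Y\subset W$, and $\dim W/X\le qm+pn$ by Lemma \ref{elem}(ii). Among the points of $\Gr_{r,m}\cap\Gr_{s,n}$ lying between $Y$ and $W$, choose a minimal one $U$.

Suppose that $U$ is not regular. Then $B_1-\alpha A_1$ and $B_2-\beta A_2$ generate a proper left ideal $I$ of $F(\alpha,\beta)[D]$. We obtain a nonzero $\cD$-linear map
\[
\theta:\cM(U)\to F(\alpha,\beta)[D]/I,\qquad \theta(Q\psi)=Q+I .
\]
If $\chi$ and $\la^r\chi$ both lie in $\cM(U)$, then $\chi=QA_1\psi$ and $\la^r\chi=QB_1\psi$ for some $Q\in\cD$. The same holds for $s$ with $A_2,B_2$. Hence
\begin{equation}\label{theta}
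\theta(\la^r\chi)=\alpha\,\theta(\chi),\qquad \theta(\la^s\chi)=\beta\,\theta(\chi),
\end{equation}
each equality being valid whenever both of its sides are defined.

Let $\chi\in\cM(X)$. We may apply the first rule $q$ times and the second $p$ times. Since $qr=ps$, we get $\alpha^q\theta(\chi)=\beta^p\theta(\chi)$. The target of $\theta$ is a vector space over $F(\alpha,\beta)$, so $\theta(\chi)=0$. By \eqref{theta} and Lemma \ref{module}, $\theta$ vanishes on $\cM(Y)$. The same lemma now gives $\Ker\theta=\cM(U')$ with $Y\subset U'\subsetneq U$.

By \eqref{theta}, multiplication by $\la^r$ maps $\cM(U'\cap\la^{-r}U)$ into $\cM(U')$. Taking coefficients, we find $U'\cap\la^{-r}U=U'\cap\la^{-r}U'$. Therefore
\[
\delta_r(U')=\dim U'/(U'\cap\la^{-r}U)\le\delta_r(U)\le m .
\]
In the same way $\delta_s(U')\le n$. This contradicts the minimality of $U$.
\end{proof}

\begin{lemma}\label{growth}
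If $U\in\Gr_{r,m}\cap\Gr_{s,n}$ is regular, then $h_d(U;k)\le ak+e$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Both $a$ and $e$ are nondecreasing in $m$ and $n$. So we may assume $m=\delta_r(U)$ and $n=\delta_s(U)$. Put $\mu=m+r$ and $\nu=n+s$. Let $z$ be an indeterminate commuting with $D$, and define
\[
T_1=B_1-z^pA_1,\qquad T_2=B_2-z^qA_2,
\]
\[
\cV=F(z)[D]\big/\bigl(F(z)[D]\,T_1+F(z)[D]\,T_2\bigr).
\]
Let $\rho=\dim_{F(z)}\cV$, which is the order of the greatest common right divisor of $T_1$ and $T_2$. Let $\omega\in\cV$ be the class of $1$. Then $\omega,D\omega,\dots,D^{\rho-1}\omega$ is a basis of $\cV$ over $F(z)$.

\medskip\noindent\emph{Step 1: $\rho-d\le a$.}
Consider the matrix of Lemma \ref{sylv} for $B_1-\alpha A_1$ and $B_2-\beta A_2$. Its determinant $R\in F[\alpha,\beta]$ is nonzero by regularity. It has degree at most $\nu$ in $\alpha$ and at most $\mu$ in $\beta$.

The polynomial $\Delta=\alpha^q-\beta^p$ is irreducible. The localization of $F[\alpha,\beta]$ at $(\Delta)$ is a discrete valuation ring, whose residue field is $F(z)$ with $\alpha=z^p$ and $\beta=z^q$. By Lemma \ref{sylv} the matrix has corank $\rho$ over this residue field. Its Smith normal form then shows that $\Delta^\rho$ divides $R$. Hence $q\rho\le\nu=n+qd$ and $p\rho\le\mu=m+pd$, which gives $\rho-d\le a$.

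\medskip\noindent\emph{Step 2: a growth function in $\cV$.}
Define the $F$-subspaces
\[
\cV_k=\sum_{i=0}^kz^i\cD\omega,\qquad
\cV_{k,M}=\operatorname{span}_F\{z^iD^j\omega:\ 0\le i\le k,\ 0\le j<M\},
\]
and put $\eta(k)=\dim_F\cV_k/\cV_0$.

The space $z^p\cD A_1\omega=\cD B_1\omega$ has finite codimension over $F$ in both $z^p\cV_0$ and $\cV_0$. So $z^p\cV_0$ is commensurable with $\cV_0$ over $F$, and likewise $z^q\cV_0$. As $p,q$ are coprime, the same holds for every $z^i\cV_0$. Hence $\eta(k)$ is finite.

By \eqref{AB}, the substitution $z\mapsto\la^d$, $\omega\mapsto\psi$ defines a $\cD$-linear map $\pi:\cV\to H((x))$. It maps $\cV_0$ bijectively onto $\cM(U)$, and $\cV_k$ onto $\cM(U+\la^dU+\dots+\la^{kd}U)$. Lemma \ref{module} therefore gives
\begin{equation}\label{heta}
h_d(U;k)\le\eta(k).
\end{equation}
Comparing the orders of images under $\pi$ gives $\cV_{k,M}\cap\cV_0\subset\cV_{0,M+kd}$. The space $\cV_{0,M+kd}$ has dimension $M+kd$. Taking $M=\rho$ and using $\dim_F\cV_{k,\rho}=\rho(k+1)$, we obtain $\eta(k)\ge(\rho-d)k$.

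Multiplication by $z$ maps $\cV_k/\cV_{k-1}$ onto $\cV_{k+1}/\cV_k$. So the increments of $\eta$ are nonincreasing. By the last inequality, none of them can be smaller than $\rho-d$. Thus
\begin{equation}\label{mono}
\eta(k)-(\rho-d)k\quad\text{is nondecreasing in }k .
\end{equation}
It is therefore enough to bound $\eta(k)$ along a sequence of large $k$.

\medskip\noindent\emph{Step 3: reduction to bounded order in $D$.}
Fix $M=\mu+\nu-\rho$, and note that $M\ge\mu$. Let $M'\ge M$, and let $Q\in\cD$ have order less than $M'+r$. Write $Q=Q'B_1+Q''$ with $\ord Q''<\mu$. Then $Q\omega=z^pQ'A_1\omega+Q''\omega$, and both $Q'A_1$ and $Q''$ have order less than $M'$. Repeating this, we get
\begin{equation}\label{up}
\cV_{i,M+jr}\subset\cV_{i+jp,M}\qquad(i,j\ge0).
\end{equation}

We may also divide by $A_1$. If $Q=Q'A_1+Q''$ with $\ord Q''<m$, and $i\ge p$, then
\[
z^iQ\omega=z^{i-p}Q'B_1\omega+z^iQ''\omega .
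\]
By induction, $\cV_k=\cV_{p-1}+\cV_{k,M}$ for $k\ge p-1$. Now $\cV_{p-1}$ is spanned by $\cV_0$ and finitely many further elements. By \eqref{up}, these elements lie in $\cV_{k,M}$ once $k$ is large. Using \eqref{up} again with $i=0$, we conclude that for all large multiples $k$ of $p$
\begin{equation}\label{two}
\cV_k=\cV_0+\cV_{k,M},\qquad \cV_0\cap\cV_{k,M}=\cV_{0,M+kd}.
\end{equation}

\medskip\noindent\emph{Step 4: counting relations.}
The space $\cV_{k,M}$ is spanned by $M(k+1)$ elements. The operators
\[
z^iD^jT_1\quad(0\le i\le k-p,\ 0\le j<\nu-\rho),
\]
\[
z^iD^jT_2\quad(0\le i\le k-q,\ 0\le j<\mu-\rho)
\]
are relations among these elements. They are linearly independent over $F$, by Lemma \ref{sylv} applied over $F(z)$. For $k\ge\max(p,q)$ we thus have
\begin{align*}
\dim_F\cV_{k,M}&\le M(k+1)-(\nu-\rho)(k+1-p)-(\mu-\rho)(k+1-q)\\
&=\rho(k+1)+p(\nu-\rho)+q(\mu-\rho).
\end{align*}
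By \eqref{two}, $\eta(k)=\dim_F\cV_{k,M}-M-kd$ for large multiples $k$ of $p$. Hence
\begin{equation}\label{final}
\eta(k)\le(\rho-d)k+(p-1)(\nu-\rho)+(q-1)(\mu-\rho)
\end{equation}
for these $k$, and by \eqref{mono} for all $k\ge0$.

Since $\eta(k)\ge0$, inequality \eqref{final} forces $\rho\ge d$. Its constant term is therefore at most $(p-1)(\nu-d)+(q-1)(\mu-d)=e$. The lemma follows from \eqref{heta} and Step 1.
\end{proof}

\section{Intersections of cKP Hierarchies in the Grassmannian}

We first extend the criterion for one constraint to a criterion for lying within a given number of Darboux-B\"acklund transformations of $\cKP_{r,m}$. For $c=0$ the next lemma is the condition $\delta_r(W)\le m$ of \cite{vdL,HL,A}. Its proof is a form of the argument with controllability indices in linear systems theory \cite{Br}.

\begin{lemma}\label{crit}
For $W\in\Gr$ and integers $r\ge1$ and $m,c\ge0$, the following are equivalent:
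\begin{enumerate}
\item[1)] $W$ is a subspace of codimension at most $c$ in some $W'\in\Gr_{r,m}$;
\item[2)] $h_r(W;k)\le mk+c$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If 1) holds, then $h_r(W;k)\le h_r(W';k)+c\le mk+c$ by Lemma \ref{elem}(ii).

Assume 2). Write $g=\la^r$, $h(k)=h_r(W;k)$ and $W^{(k)}=\sum_{i=0}^kg^iW$. By 2) there is a least $l\ge0$ with $h(l+1)-h(l)\le m$. We construct spaces $U_l\supset U_{l-1}\supset\dots\supset U_0$ with
\[
U_j\supset W^{(j)},\qquad \delta_r(U_j)\le m,\qquad \dim U_j/U_{j-1}=m .
\]
Start with $U_l=W^{(l)}$. Suppose that $U_j$ has been found, with $1\le j\le l$. The subspace $U_j\cap g^{-1}U_j$ contains $W^{(j-1)}$ and has codimension at most $m$ in $U_j$. On the other hand, $W^{(j-1)}$ has codimension at least $h(j)-h(j-1)>m$ in $U_j$. So between these two spaces there is a subspace $U_{j-1}$ of codimension exactly $m$ in $U_j$. Since $U_{j-1}+gU_{j-1}\subset U_j$, it has $\delta_r(U_{j-1})\le m$.

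The space $W'=U_0$ lies in $\Gr_{r,m}$, and $\dim W'/W=h(l)-ml\le c$.
\end{proof}

\begin{theorem}\label{main}
Let $r,s\ge1$ and $m,n\ge0$, and let $d,a,N,e$ be given by \eqref{daN} and \eqref{edef}. Then $\Gr_{d,a}\subset\Gr_{r,m}\cap\Gr_{s,n}$. Conversely, for every $W\in\Gr_{r,m}\cap\Gr_{s,n}$ there are $W'\in\Gr_{d,a}$ and $U\subset W\cap W'$ with
\[
\dim W/U\le\frac{rn+sm}{d},\qquad \dim W'/U\le e .
\]
In particular $\dist(W,W')<2N$, and $\delta_{kd}(W)<ak+2N$ for every $k\ge1$.
\end{theorem}

\begin{proof}
The inclusion follows from Lemma \ref{elem}(ii), because $pa\le m$ and $qa\le n$.

Given $W$, take $U$ from Lemma \ref{descent}. Lemma \ref{growth} gives $h_d(U;k)\le ak+e$ for all $k$, and Lemma \ref{crit} then gives $W'$. We have
\[
\dist(W,W')\le pn+qm+e<2(pn+qm+dpq)=2N .
\]
The last assertion follows from parts (i) and (ii) of Lemma \ref{elem}.
\end{proof}

\begin{corollary}\label{family}
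Let $(r_i,m_i)$ be any nonempty family of constraints. Put $d_0=\gcd_ir_i$ and $a_0=\min_i\lfloor d_0m_i/r_i\rfloor$. Then $\bigcap_i\Gr_{r_i,m_i}$ contains $\Gr_{d_0,a_0}$. Each point of the intersection lies within a distance of $\Gr_{d_0,a_0}$ which depends only on the family.
\end{corollary}

\begin{proof}
The inclusion again follows from Lemma \ref{elem}(ii). Choose finitely many members $1,\dots,l$ of the family with $\gcd(r_1,\dots,r_l)=d_0$ and $\lfloor d_0m_1/r_1\rfloor=a_0$. Put $d_j=\gcd(r_1,\dots,r_j)$ for $1\le j\le l$.

Let $W$ lie in the intersection, and set $W_1=W$. Suppose that $W_j$ is at distance at most $c_j$ from $W$ and has $\delta_{d_j}(W_j)\le d_jm_1/r_1$. By Lemma \ref{elem}(i), $W_j$ also lies in $\Gr_{r_{j+1},\,m_{j+1}+c_j}$. Theorem \ref{main} gives $W_{j+1}$ with $\delta_{d_{j+1}}(W_{j+1})\le d_{j+1}m_1/r_1$, and a bound $c_{j+1}$ independent of $W$. The last point $W_l$ lies in $\Gr_{d_0,a_0}$.
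\end{proof}

The bound in Theorem \ref{main} has the right order in all four parameters. This is seen already on points spanned by monomials, whose tau-functions are Schur polynomials.

\begin{theorem}\label{sharp}
Suppose that neither of $r,s$ divides the other. For all $m,n\ge0$ there is a point $W\in\Gr_{r,m}\cap\Gr_{s,n}$ with $\dist(W,W')\ge N/18$ for every $W'\in\Gr_{d,a}$.
\end{theorem}

\begin{proof}
Here $p,q\ge2$. By symmetry we may assume $m/p\le n/q$, so that $m<(a+1)p$. Put
\[
n'=n-aq\ge0,\qquad u=\lfloor p/2\rfloor,\qquad v=\lfloor q/2\rfloor,\qquad k=(p-u)q-vp .
\]
Then $k>0$, because $p$ and $q$ are not both even. For $S\subset\IZ$, let $b_j(S)$ be the number of $i\in S$ with $i+j\notin S$.

Every integer is uniquely of the form $ip+lq$ with $i\in\IZ$ and $0\le l<p$; we denote it by $(i,l)$. For an integer $t\ge0$ let
\[
\Gamma_t=\{(i,l):i\ge0\}\cup\{(i,l):-t\le i<0,\ l<u\}.
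\]
Thus $\Gamma_0$ is the semigroup generated by $p$ and $q$. Adding $p$ preserves $\Gamma_t$. Adding $q$ leads out of $\Gamma_t$ exactly at the points $(i,u-1)$ with $-t\le i<0$. For $l<u$, adding $k$ sends $(i,l)$ to $(i-v,\,l+p-u)$, which is outside $\Gamma_t$ if $i<v$. So
\[
b_p(\Gamma_t)=0,\qquad b_q(\Gamma_t)=t,\qquad b_k(\Gamma_t)\ge u(t+v).
\]

Next take the finite set $J=\Gamma_0\cap(c-\Gamma_0)$ with $c$ large, and let $j\in\{p,q,k\}$. The left end of $J$ contributes $b_j(\Gamma_0)$ to $b_j(J)$. The right end contributes $|\Gamma_0\setminus(\Gamma_0+j)|=j+b_j(\Gamma_0)$. Hence
\[
b_p(J)=p,\qquad b_q(J)=q,\qquad b_k(J)\ge k+2uv .
\]

Let $S_0$ be the union of $\Gamma_{n'}$ and $a$ translates of $J$, placed far to its left and far from each other. Let $S_1=\dots=S_{d-1}=\Gamma_0$. Define $W$ as the span of the monomials $\la^{di+l}$ with $0\le l<d$ and $i\in S_l$. Then $\delta_{jd}(W)=\sum_lb_j(S_l)$, which gives
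\[
\delta_r(W)=ap\le m,\qquad \delta_s(W)=n,\qquad
\delta_{kd}(W)\ge ak+u\bigl(n'+(2a+d)v\bigr).
\]
Every $W'\in\Gr_{d,a}$ has $\delta_{kd}(W')\le ak$. Since $u\ge p/3$ and $v\ge q/3$, Lemma \ref{elem}(i) yields
\[
\dist(W,W')\ge\tfrac19\,p\bigl(n'+(2a+d)q\bigr).
\]
Finally, $m<(a+1)p$ gives $N\le p\bigl(n'+(2a+d+1)q\bigr)\le2p\bigl(n'+(2a+d)q\bigr)$.
\end{proof}

\section{All Constraints Satisfied by One Solution}

We now fix the solution and let the constraint vary. We use the Skolem-Mahler-Lech theorem \cite{Lech}: the zero set of a complex linear recurrence sequence is the union of a finite set and finitely many arithmetic progressions. It was applied in a similar way to Hilbert functions of algebras in \cite{Pi}. In this section $d$ and $a$ denote invariants of $W$.

\begin{theorem}\label{all}
Let $W$ belong to some $\Gr_{r,m}$. There are integers $d\ge1$ and $a\ge0$ such that $\delta_j(W)$ is finite exactly when $d$ divides $j$, and
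\[
\delta_{kd}(W)=ak+\varepsilon(k),
\]
where $\varepsilon(k)$ is nonnegative and eventually periodic. The slope $a$ is the least value of $\delta_d(W')$ over all $W'$ commensurable with $W$.
\end{theorem}

\begin{proof}
Take $d$ from Lemma \ref{elem}(iii) and put $g=\la^d$. For a subspace $U$ write $U^{(k)}=\sum_{i=0}^kg^iU$. Among the subspaces of finite codimension in $W$, choose $U$ with $\delta_d(U)$ minimal.

Put $U_j=\bigcap_{i=0}^jg^{-i}U$. Then $\dim U_j/U_{j+1}=\delta_d(U_j)$ and $U_{j+1}+gU_{j+1}\subset U_j$. Hence $\delta_d(U_{j+1})\le\delta_d(U_j)$. By minimality all these numbers are equal, so $U_{j+1}+gU_{j+1}=U_j$. It follows that $U=U_k^{(k)}$, and therefore
\begin{equation}\label{ends}
U+g^kU=U_k^{(2k)}=U^{(k)} .
\end{equation}
Multiplication by $g$ maps $U^{(k)}/U^{(k-1)}$ onto $U^{(k+1)}/U^{(k)}$. This map is bijective for all $k$ beyond some $k_0$. So there is an integer $a\ge0$ with $h_d(U;k)=ak+\mathrm{const}$ for large $k$.

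Write $W=U\oplus E$ with $E$ finite-dimensional, and let
\[
Z_k=\{(u,v)\in E\times E:\ u+g^kv\in U^{(k)}\}.
\]
By \eqref{ends} we have $W+g^kW=U^{(k)}+E+g^kE$. Hence
\begin{equation}\label{count}
\delta_{kd}(W)=h_d(U;k)+\dim E-\dim Z_k .
\end{equation}
We must show that $\dim Z_k$ is eventually periodic.

Let $V$ be the $\IC(g)$-span of $U$, and let $\Lambda=\IC[g]U$. Let $\Lambda'$ be the span of the elements $f(g)w$, where $w\in U$ and $f$ is a rational function finite at infinity. Then $V$ is the increasing union of the spaces $g^k\Lambda'$. We claim that
\begin{equation}\label{lattices}
U^{(k)}=\Lambda\cap g^k\Lambda'\qquad(k\ge k_0).
\end{equation}
The inclusion from left to right is clear. Let $w\in\Lambda\cap g^k\Lambda'$. Clearing denominators gives a nonzero polynomial $f$, of degree $l$ say, with $f(g)w\in U^{(k+l)}$. Suppose that $w\in U^{(j)}\setminus U^{(j-1)}$ with $j>k$. The bijectivity noted above gives $f(g)w\notin U^{(j+l-1)}$, a contradiction. This proves \eqref{lattices}.

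Let $\bar E$ be the image of $E$ in the $\IC(g)$-vector space $H/V$, and choose a basis of its $\IC(g)$-span. The coordinates of elements of $\bar E$ lie in a finite-dimensional space of rational functions, so their degrees take finitely many values. Hence $\bar E\cap g^k\bar E=0$ for large $k$. For such $k$ we get $Z_k\subset E_0\times E_0$, where $E_0=E\cap V$. Also $g^{-k}E_0\subset\Lambda'$ for large $k$. By \eqref{lattices}, for all large $k$,
\[
Z_k=\{(u,v)\in E_0\times(E_0\cap\Lambda'):\ u+g^kv\in\Lambda\}.
\]
The $\IC[g]$-module $T=(\IC[g]E_0+\Lambda)/\Lambda$ is finitely generated and torsion, hence finite-dimensional. Thus $Z_k$ is the kernel of the map $(u,v)\mapsto u+g^kv$ from a fixed finite-dimensional space to $T$. The entries of its matrix are linear recurrence sequences in $k$, and so are all its minors. By the Skolem-Mahler-Lech theorem its rank is eventually periodic. With \eqref{count} this shows that $\varepsilon$ is eventually periodic.

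Divide the inequality $\delta_{jkd}(W)\le j\delta_{kd}(W)$ by $j$ and let $j\to\infty$. This gives $\varepsilon(k)\ge0$. For $W'$ commensurable with $W$, Lemma \ref{elem} gives $ak\le\delta_{kd}(W)\le k\delta_d(W')+\dist(W,W')$ for all $k$, so $\delta_d(W')\ge a$. Lemma \ref{crit}, applied to $U$, provides such a $W'$ in $\Gr_{d,a}$.
\end{proof}

\section{Truncated KP Hierarchy from Two Constraints}

The points of $\Gr_{1,0}$ are the spaces $w\,\IC[\la]$ with $0\ne w\in H$. They all give the vacuum solution $L=D$. A subspace of codimension $c$ in such a point gives a solution of the truncated KP hierarchy. Up to a trivial factor, its tau-function is the Wronskian of $c$ functions $f_i$ with $\partial f_i/\partial t_j=\partial_x^jf_i$.

Conditions for a truncated solution to lie in $\cKP_{r,m}$ were found in \cite{OS} and in \cite[Section 6]{A}. Theorem \ref{main} gives a statement in the opposite direction, in which the truncated form is a consequence of the constraints.

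\begin{corollary}\label{trunc}
Let $r,s$ be coprime, and suppose that $m<r$ or $n<s$. Then every solution in $\cKP_{r,m}\cap\cKP_{s,n}$ is obtained, by at most $rn+sm$ adjoint Darboux-B\"acklund transformations, from a truncated solution whose Wronskian has size at most
\[
(r-1)n+(s-1)m+2(r-1)(s-1).
\]
It belongs to $\cKP_{k,\,2(rs+rn+sm)}$ for every $k\ge1$.
\end{corollary}

\begin{proof}
This is Theorem \ref{main} with $d=1$ and $a=0$.
\end{proof}

The hypothesis on $m$ and $n$ cannot be weakened. Take a smooth curve $y^2=f(\la)$ with $f$ of degree four, and let $\infty_\pm$ be its points at infinity. Let $W$ be the ring of functions regular away from $\infty_+$, expanded at $\infty_+$. The $W$-module $W+\la^kW$ consists of the functions which are also allowed a pole of order at most $k$ at $\infty_-$. So $\delta_k(W)=k$ for all $k$. Thus $W$ lies in $\Gr_{r,r}\cap\Gr_{s,s}$, but by Lemma \ref{elem}(i) it is at infinite distance from $\Gr_{1,0}$.

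\section{Concluding Remarks}

Up to a bounded number of Darboux-B\"acklund transformations, the family of constrained KP hierarchies is closed under intersection. The number $a$ comes from the multiplicity of the curve $\alpha^q=\beta^p$ in a differential resultant. The bound on the number of transformations comes from making this resultant nonzero and then counting the relations between the rows of its matrix. We end with three comments.

\rem The hierarchy $\cKP_{d,a}$ is the smallest one which can appear in Theorem \ref{main}, even if a larger bound on the distance is allowed. Indeed, suppose that $\Gr_{d,a}$ lies within distance $C$ of $\Gr_{d',a'}$. Then $\delta_{jd'}\le ja'+C$ on $\Gr_{d,a}$ for all $j$. The spaces $\IC[\la]+\la^{-cd}\IC[\la^d]$ lie in $\Gr_{d,0}$, and their $\delta_{d'}$ is unbounded in $c$ unless $d$ divides $d'$. Next add to $\IC[\la]$ the monomials $\la^{di}$, with $i$ in $a$ long and widely separated intervals of negative integers. For each $j$ this gives a point of $\Gr_{d,a}$ with $\delta_{jd'}=ajd'/d$. Hence $a'\ge ad'/d$, and so $\Gr_{d,a}\subset\Gr_{d',a'}$.

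\rem The periodic term in Theorem \ref{all} occurs already for solitons. Take distinct complex numbers $x_1,\dots,x_c,y_1,\dots,y_c$, and let $W$ be the space of polynomials $w$ with $w(x_i)=w(y_i)$ for all $i$. Then $\delta_k(W)$ is the number of $i$ with $x_i^k\ne y_i^k$. Choosing the ratios $x_i/y_i$ to be roots of unity produces every period.

\rem Kazhdan and Polishchuk \cite{KP}, following Wagner, showed that a subspace which is uniformly almost invariant under a whole group is close to an invariant subspace. Theorem \ref{main} has a similar form. It assumes, however, a bound for only two operators, and $\delta_{kd}(W)$ may be unbounded in $k$. Theorems \ref{main} and \ref{sharp} place the largest distance between $N/18$ and $2N$ when neither of $r,s$ divides the other. Its exact value is not determined here.

\end{document}
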